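# One Step or Resonance: Sharp Laws for the Quantum PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the quantum PageRank of Paparo and Martin-Delgado can depart from the classical one. On a web of $N$ pages, the time-averaged quantum score of the classically first page can be larger or smaller than its classical score by a factor of order $N$. Both factors are optimal. That page can also finish last while the classically last pages finish first. On large webs with few mutual links, few dangling pages and no giant hub, we prove that away from a resonance the quantum PageRank is asymptotically one step of the classical power method. At resonance, $O(\log\log N)$ pages that receive no outside link can capture a constant share of all importance. This attack works for every damping parameter above $1/2$, its size is optimal for almost every such parameter, and it is impossible below $1/2$.

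## I. Introduction

A quantum network, like the classical web, needs a way to rank its nodes. Paparo and Martin-Delgado [1] proposed one by applying Szegedy's quantum walk [2] to the Google matrix [3]. Simulating two webs of seven pages, they found that the quantum score of the leading page exceeds its classical score at certain instants, and that time averages can reorder the lower pages. They left two questions open: how the algorithm behaves on very large networks, and whether the classically first page stays first on average.

We use three notions, the first two taken from Ref. [1].

**Average outperforming:** the time-averaged quantum score of the classically first page exceeds its classical score. This happens in neither example of Ref. [1].

**Weak hierarchy preservation:** the classically first page is also first in the quantum ranking.

**Link farm:** a set of pages that receives no link from outside the set. Classical farms are studied, for instance, in Ref. [4].

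Later work on these questions has been mostly numerical. Simulations found changes of hierarchy, power laws, and better stability in the damping parameter than the classical algorithm has [5–7]. Ref. [7] remarks that even the main hubs need not keep their order. On the analytic side, time averages of Szegedy walks are known to converge and have spectral expressions [8,9], and Honda studied the sensitivity of the quantum PageRank to small perturbations [10]. We know of no earlier large-network law for this algorithm, and of no sharp bound on its departure from the classical ranking.

We provide both. Theorem 1 solves the dynamics on every web and gives a universal lower bound on the scores. Theorem 2 is the large-network law, with an error bound uniform in time. Theorem 3 determines the size, damping and time that a link farm needs to take over the ranking. Theorem 4 gives average outperforming by the largest possible order of magnitude, and an exchange of the first and last places.

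Several of our tools are borrowed. The connection between Szegedy walks and Chebyshev polynomials is standard [11]. The two-level resonance is the mechanism of analog quantum search [12,13], although here there is no oracle or marked page. The time bound uses the hybrid argument [14]. Doubly exponential approximation by unit fractions and its limits are studied in Ref. [15]; we need an analogue for eigenvalues of graphs. Relations with the degree are known for classical PageRank at small damping [16] and for continuous-time walks on undirected graphs [17].

Section II fixes the classical notation and Sec. III solves the quantum dynamics. Section IV treats large webs, off and on resonance. Section V contains the results on farms and hierarchies, and Sec. VI concludes.

## II. Classical PageRank

### A. The Google Matrix

A web is a directed graph on $N$ pages, with loops allowed and no repeated links. Let $d_j$ and $k_j$ be the out-degree and in-degree of page $j$. Put $H_{ij}=1/d_j$ if $j\to i$, and $H_{ij}=0$ otherwise. A page with $d_j=0$ is *dangling*. Filling the dangling columns of $H$ with $1/N$ gives a column-stochastic matrix $E$.

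For a damping parameter $0<\alpha<1$, write $\beta=1-\alpha$. The Google matrix is
$$G_{ij}=\alpha E_{ij}+\frac\beta N=\alpha H_{ij}+\frac{r_j}{N},$$
where $r_j=1$ for dangling pages and $r_j=\beta$ otherwise. The classical PageRank is the probability vector $I_c=GI_c$. It satisfies $I_c(i)\ge\beta/N$.

A link is *mutual* if its reverse is also a link. In particular, loops are mutual. We write

- $\Delta=\max_i k_i$;
- $z$ for the number of dangling pages;
- $\ell$ for the number of pages that lie on a mutual link;
- $w_i=\sum_jE_{ij}$ for the *weighted in-degree*, whose mean over all pages is $1$.

Squares and square roots of vectors are taken entrywise. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $u=N^{-1/2}(1,\dots,1)^T$. Limits refer to sequences of webs with $N\to\infty$, and implied constants may depend on $\alpha$.

We use two standard facts [18] about symmetric matrices that differ by $\rho$ in norm. Their ordered eigenvalues differ by at most $\rho$ (Weyl). If one spectrum has a gap of fixed width, the spectral projectors onto the part above the gap differ by $O(\rho)$ (Davis–Kahan).

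### B. Link Farms

Let $F$ be a farm of $f$ pages, and call its complement $W$ the *host*. Summing $I_c=GI_c$ over $F$ gives $I_c(F)\le\alpha I_c(F)+f/N$. Hence
$$I_c(F)\le \frac{f}{\beta N}.\tag{1}$$
Classically, a constant share of the importance therefore requires a farm of order $N$ pages.

We call a sequence of hosts *one-way* if they have no mutual links and satisfy $\Delta+z=o(N)$.

## III. Quantum PageRank

### A. The Quantized Surfer

On $\mathbb C^N\otimes\mathbb C^N$, let $S$ swap the two registers and define
$$|\psi_j\rangle=\sum_k\sqrt{G_{kj}}\,|j,k\rangle,\qquad A=\sum_j|\psi_j\rangle\langle j|,\qquad U=S(2AA^\dagger-1).$$
The map $A$ is an isometry. The matrix $D=A^\dagger SA$ has entries $D_{ij}=\sqrt{G_{ij}G_{ji}}$ and norm at most $1$.

For a real vector $x$, put
$$I^x(i,m)=\|Q_iU^{2m}Ax\|^2,\qquad Q_i=1\otimes|i\rangle\langle i|.$$
The quantum PageRank of Ref. [1] is $I_q=I^u$. We write $\langle\cdot\rangle_M$ for the average over $0\le m<M$, and $\langle\cdot\rangle$ for its limit, also referred to as $M=\infty$.

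The maps $x\mapsto\langle I^x(i)\rangle_M^{1/2}$ are seminorms whose squares sum to $\|x\|^2$. The triangle inequality thus gives
$$\Big\|\sqrt{\langle I^x\rangle_M}-\sqrt{\langle I^y\rangle_M}\Big\|\le\|x-y\|.\tag{2}$$
The same bound holds at each single time $m$.

### B. Solving the Dynamics on the Space of Pages

Let $T_n$ and $\mathcal U_n$ be the Chebyshev polynomials, defined for all integers $n$ by $T_n(\cos\theta)=\cos n\theta$ and $\mathcal U_{n-1}(\cos\theta)=\sin n\theta/\sin\theta$. Define the vector
$$V(b)=G(b^2)-(Db)^2.$$

**Theorem 1.** *For every web and every $m\ge0$,*
$$I^x(\cdot,m)=a^2+V(b),\qquad a=T_{2m-1}(D)x,\quad b=\mathcal U_{2m-2}(D)x.\tag{3}$$
*For $0\le\lambda\le1$, let $x_\lambda$ be the projection of $x$ onto $\ker(D^2-\lambda^2)$. Then*
$$\langle I^x\rangle=V(x_0)+(Dx_1)^2+\frac12\sum_{0<\lambda<1}\left[\frac{(Dx_\lambda)^2}{\lambda^2}+\frac{V(x_\lambda)}{1-\lambda^2}\right].\tag{4}$$
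*Every page satisfies $\langle I_q(i)\rangle\ge\beta/(2N)$, and consequently*
$$\frac{\beta}{2N}\le\frac{\langle I_q(i)\rangle}{I_c(i)}\le\frac N\beta.\tag{5}$$

*Proof.* We have $UA=SA$ and $USA=2SAD-A$. By induction,
$$U^tA=SA\,\mathcal U_{t-1}(D)-A\,\mathcal U_{t-2}(D).$$
Since $\mathcal U_n(\lambda)=\lambda\,\mathcal U_{n-1}(\lambda)+T_n(\lambda)$, it follows that
$$Q_iU^{2m}Ax=a_iS\psi_i-\big[Q_iAb-(Db)_iS\psi_i\big].$$
Now $\langle S\psi_i|Q_iAb\rangle=(Db)_i$ and $\|Q_iAb\|^2=(Gb^2)_i$. The bracket is therefore orthogonal to the unit vector $S\psi_i$, and its squared norm is $V_i(b)$. This proves (3). It also shows that each $V_i$ is a positive semidefinite quadratic form, with
$$\sum_iV_i(b)=\|b\|^2-\|Db\|^2.$$

Put $n=2m-1$ and $\lambda=\cos\theta$ with $0\le\theta\le\pi/2$. The polynomial $T_n$ is odd and $\mathcal U_{n-1}$ is even. The components of $x$ thus contribute as follows.

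- For $0<\lambda<1$, the component $x_\lambda$ contributes $\lambda^{-1}\cos(n\theta)Dx_\lambda$ to $a$ and $(\sin n\theta/\sin\theta)x_\lambda$ to $b$.
- The component $x_0$ contributes nothing to $a$ and $\sin(n\pi/2)x_0$ to $b$.
- The component $x_1$ contributes $Dx_1$ to $a$. Its contribution to $b$ is a null vector of every $V_i$ and can be dropped.

Summing a geometric series gives
$$\big|\langle e^{\mathrm i(2m-1)\omega}\rangle_M\big|\le\frac1{M|\sin\omega|}.\tag{6}$$
Cross terms between different $\lambda$ therefore average to zero, and (4) follows.

The term of (4) belonging to $\lambda$ is at least $\frac12[(Dx_\lambda)^2+V(x_\lambda)]=\frac12G(x_\lambda^2)$. Each entry of this vector is at least $\beta\|x_\lambda\|^2/(2N)$. Summing over $\lambda$ with $x=u$ gives the lower bound. Then (5) follows from $\beta/N\le I_c(i)\le1$. ∎

For $0<\lambda<1$, define
$$\Phi_\lambda(x)=\frac12\left[x^2+\frac{V(x)}{1-\lambda^2}\right],\qquad L_\lambda(\rho)=\frac{(1-2\lambda^2)\rho+G\rho}{2(1-\lambda^2)}.$$
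Suppose $x=\sum_sc_sv_s$, where the $v_s$ are eigenvectors of $D$ with distinct eigenvalues $\lambda_s\in(0,1)$. Then (4) reads
$$\langle I^x\rangle=\sum_sc_s^2\,\Phi_{\lambda_s}(v_s)=\sum_sc_s^2\,L_{\lambda_s}(v_s^2).\tag{7}$$

### C. The Structure of $D$

Let $R_{ij}=\sqrt{H_{ij}H_{ji}}$, which records only the mutual links, and let $Y_{ij}=\sqrt{H_{ij}/N}$.

**Lemma 1.** *We have $D=\alpha R+N^{-1}\sqrt r\sqrt r^{\,T}+B$, where $0\le B\le Y+Y^T$ entrywise. Moreover $\|R\|\le1$, and*
$$\|D-\alpha R-\beta uu^T\|\le2\sqrt{\Delta/N}+2\sqrt{z/N}.\tag{8}$$

*Proof.* The entrywise bound is the inequality
$$0\le\sqrt{(a+b)(c+d)}-\sqrt{ac}-\sqrt{bd}\le\sqrt{ad}+\sqrt{bc}$$
for nonnegative numbers, applied to $G_{ij}G_{ji}$. By Cauchy–Schwarz,
$$|x^TRx|\le\sum_{ij}H_{ij}x_j^2\le\|x\|^2,\qquad \|Yx\|^2\le\sum_i\frac{k_i}N\sum_jH_{ij}x_j^2\le\frac\Delta N\|x\|^2.$$
Finally, $\sqrt{r/N}$ and $\sqrt\beta\,u$ have norm at most $1$ and differ by at most $\sqrt{z/N}$. Their outer products therefore differ by at most $2\sqrt{z/N}$. ∎

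In particular, $D$ and $G$ are each a rank-one matrix plus a matrix supported on the links and their reverses. This gives a faster way to compute the algorithm.

**Linear-Time Protocol**

**Step 1/** Store $D$ and $G$ in sparse-plus-rank-one form.

**Step 2/** Starting from $x=u$, update $a$ and $b$ by the Chebyshev recurrence.

**Step 3/** Output $a^2+G(b^2)-(Db)^2$.

On a web with link set $\mathcal E$, this takes $O(N+|\mathcal E|)$ arithmetic operations per time step, as the classical power method does. The general Szegedy simulators of Ref. [19] have cost linear in the number of nonzero transition probabilities, which is $N^2$ for a Google matrix.

## IV. Quantum PageRank on Large Webs

By (8), one-way links are a small perturbation of $D$ when $\Delta+z=o(N)$. Random hopping produces a level at $\beta$, and the mutual links produce the levels of $\alpha R$. The outcome depends on whether these levels meet.

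### A. Off Resonance

Define
$$\varepsilon=\sqrt{\frac{\Delta+z+\ell}{N}},\qquad \gamma=\operatorname{dist}\big(\beta,\{0\}\cup\operatorname{spec}(\alpha R)\big),$$
$$\lambda_*=u^TDu,\qquad \eta=\|Du-\lambda_*u\|.$$
When there are no mutual links, $\gamma=\beta$. Let $J=L_{\lambda_*}(u^2)$ and $J^0=L_\beta(u^2)$. Explicitly,
$$J_i=\frac1N\left[1+\frac{\alpha(w_i-1)}{2(1-\lambda_*^2)}\right],\qquad J_i^0=\frac1N\left[1+\frac{w_i-1}{2(2-\alpha)}\right].$$

**Theorem 2.** *Suppose $\varepsilon\le\alpha\gamma/12$. Then $\eta\le3\varepsilon$, and for all $1\le M\le\infty$,*
$$\Big\|\sqrt{\langle I_q\rangle_M}-\sqrt J\Big\|\le C\Big(\frac\eta\gamma+\frac1M\Big),\qquad \big\|\langle I_q\rangle_M-J^0\big\|_1\le C\Big(\frac\varepsilon\gamma+\frac1M\Big).\tag{9}$$
*For every set $Z$ of pages and every time $m$,*
$$\sum_{i\in Z}I_q(i,m)\le C\Big(\sum_{i\in Z}\frac{1+w_i}N+\frac{\varepsilon^2}{\gamma^2}\Big).\tag{10}$$
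*The constant $C$ depends only on $\alpha$ and is bounded on compact subsets of $(0,1)$.*

*Proof.* We first show that $u$ is close to an eigenvector. Since $\|Ru\|\le\sqrt{\ell/N}$, Lemma 1 and Cauchy–Schwarz give $\|Du-\beta u\|\le3\varepsilon$. Thus both $\eta$ and $|\lambda_*-\beta|$ are at most $3\varepsilon$.

Let $\tilde u$ be the uniform unit vector on the pages that lie on no mutual link. Then $R\tilde u=0$ and $\|uu^T-\tilde u\tilde u^T\|=\sqrt{\ell/N}$, so
$$\|D-\alpha R-\beta\tilde u\tilde u^T\|\le3\varepsilon.$$
By Weyl's inequality, $D$ has a simple eigenvalue $\lambda$ within $3\varepsilon$ of $\beta$. All its other eigenvalues are at distance at least $\gamma-6\varepsilon\ge\gamma/2>\eta$ from $\lambda_*$. Expand $(D-\lambda_*)u$ in eigenvectors. For a suitably signed unit eigenvector $v$ belonging to $\lambda$, this gives
$$|\lambda-\lambda_*|\le\eta,\qquad\|u-v\|\le3\eta/\gamma.$$
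Both $\lambda$ and $\lambda_*$ lie in $[3\beta/4,\,1-3\alpha/4]$. In particular, $J_i\ge1/(3N)$.

We now pass along the chain
$$\langle I^u\rangle_M\to\langle I^v\rangle_M\to\Phi_\lambda(v)\to\Phi_\lambda(u)\to\Phi_{\lambda_*}(u)\to J,$$
bounding the Euclidean distance between square roots at each step.

1. The first step costs at most $3\eta/\gamma$, by (2).
2. With $\lambda=\cos\theta$ and $n=2m-1$, Eq. (3) gives
$$I^v(\cdot,m)=\cos^2(n\theta)\,v^2+\sin^2(n\theta)\,\frac{V(v)}{1-\lambda^2}.\tag{11}$$
By (6), its average is $(1+O(1/M))\Phi_\lambda(v)$ entrywise. This step costs $O(1/M)$.
3. The entries of $\Phi_\lambda(x)$ are positive semidefinite forms with sum $O(\|x\|^2)$. As in (2), this step costs $O(\|u-v\|)$.
4. Replacing $\lambda$ by $\lambda_*$ multiplies each entry by $1+O(\eta)$, and so costs $O(\eta)$.
5. Put $e=Du-\lambda_*u$. Then
$$J_i-\Phi_{\lambda_*}(u)_i=\frac{2\lambda_*u_ie_i+e_i^2}{2(1-\lambda_*^2)}.$$
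If $|e_i|\le u_i$, divide by $\sqrt{J_i}\ge u_i/\sqrt3$. Otherwise, use $|\sqrt s-\sqrt t|\le\sqrt{|s-t|}$. In either case the square roots differ by $O(|e_i|)$, so this step costs $O(\eta)$.

This proves the first bound in (9). The second follows from $\|J-J^0\|_1=O(\varepsilon)$ and the inequality $\|p-q\|_1\le2\|\sqrt p-\sqrt q\|$ for probability vectors.

For (10), use (2) at time $m$, the bound $I^v(\cdot,m)\le2\Phi_\lambda(v)$ from (11), and steps 3–5. ∎

The vector $J^0$ is one step of the classical power method from the uniform distribution, with damping parameter
$$\alpha_{\rm eff}=\frac1{2(2-\alpha)}\in\Big(\frac14,\frac12\Big).$$
To leading order, the importance of the linking pages plays no role. The narrow range of $\alpha_{\rm eff}$ also shows that these scores depend only weakly on $\alpha$.

The theorem controls single pages as well. If $\ell=0$, then $\|Yu\|^2$ and $\|Y^Tu\|^2$ are both at most $N^{-2}\sum_jk_j^2$. Lemma 1 and (9) then give
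$$\Big|\sqrt{N\langle I_q(i)\rangle}-\sqrt{NJ_i}\Big|=O\Big(\sqrt{z+N^{-1}\textstyle\sum_jk_j^2}\Big).$$
So the law holds with vanishing relative error for every hub with $w_i\gg z+N^{-1}\sum_jk_j^2$.

For example, extend the binary tree of Ref. [1] to height $h$. Its root has quantum score $O(1/N)$ and classical score at least $\beta(2\alpha)^h/N$. At $\alpha=0.85$, the close agreement seen on three levels therefore disappears with depth.

### B. On Resonance

Attach a farm $F$ with $f=o(N)$ pages to a one-way host $W$. Let $D_W$ and $D_F$ be the diagonal blocks of $D$. Denote their largest eigenvalues by $\lambda_W,\lambda_F$, and the corresponding positive unit eigenvectors by $h,g$, extended by zero. Put
$$\delta=\lambda_W-\lambda_F,\qquad\kappa=h^TDg.$$
By (8), $\lambda_W\to\beta$ and $\|h-u\|\to0$, while all other eigenvalues of $D_W$ tend to zero.

**Lemma 2.** *Suppose that $\|g\|_1^2=\Theta(f)$, that $\delta=O(\sqrt{f/N})$, and that the other eigenvalues of $D_F$ are bounded above by $o(1)$. Then $\kappa=\Theta(\sqrt{f/N})$. If $M\kappa\to\infty$ or $M=\infty$, then*
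$$\big\|\langle I_q\rangle_M-(1-\sigma)J^0-\sigma L_\beta(g^2)\big\|_1\to0,\qquad\sigma=\frac{2\kappa^2}{\delta^2+4\kappa^2}.\tag{12}$$

*Proof.* Write $D=D^0+\Gamma$, with $D^0=D_W\oplus D_F$. For $i\in W$ and $j\in F$ we have $G_{ji}\le1/N$, and therefore
$$\beta/N\le D_{ij}\le\sqrt{G_{ij}/N}.$$
It follows that $\beta\|h\|_1\|g\|_1/N\le\kappa\le\|\Gamma\|\le\sqrt{f/N}$. Since $\|h\|_1\sim\sqrt N$, this gives the order of $\kappa$.

By Weyl's inequality, exactly two eigenvalues $\lambda_\pm$ of $D$ tend to $\beta$, and the others are at most $o(1)$. Write a unit eigenvector for either one as $v=\mu h+\nu g+y$, with $y\perp h,g$.

Project $(\lambda_\pm-D^0)v=\Gamma v$ onto the orthogonal complement of $h$ and $g$. This gives $\|y\|=O(\kappa)$. Projecting onto $h$ and $g$ then shows that $(\mu,\nu)$ satisfies the eigenvalue equation of
$$\begin{pmatrix}\lambda_W&\kappa\\ \kappa&\lambda_F\end{pmatrix}$$
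with error $O(\kappa^2)$. This matrix has gap at least $2\kappa$, and the two eigenvectors of $D$ are orthogonal. Hence $\lambda_+-\lambda_-\ge(2-o(1))\kappa$ and
$$v_+=h\cos\varphi+g\sin\varphi+O(\kappa),\qquad v_-=-h\sin\varphi+g\cos\varphi+O(\kappa),\tag{13}$$
where $\cot2\varphi=\delta/(2\kappa)$ and $0<\varphi<\pi/2$.

By (2), we may replace $u$ by $v_+\cos\varphi-v_-\sin\varphi$ at a cost of $o(1)$. By (3) and (6), the average for this vector differs from its limit (7) by $O(1/(M\kappa))$ in the 1-norm.

The vectors $h$ and $g$ have disjoint supports. So $v_+^2=h^2\cos^2\varphi+g^2\sin^2\varphi+o(1)$ in the 1-norm, and similarly for $v_-$. In (7), the total coefficient of $L_\beta(g^2)$ is then $2\sin^2\varphi\cos^2\varphi=\sigma$. The remaining weight multiplies $L_\beta(h^2)=J^0+o(1)$. ∎

## V. Results: Farms and Extreme Hierarchies

Throughout this section, $\tau=\beta/\alpha$. Resonance requires an eigenvalue of $R$ close to $\tau$.

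**Theorem 3.**

*(a) Let $\alpha>1/2$. To every one-way host one can attach a farm of $f=O(\log\log N)$ pages, containing a page $\star$ with*
$$\langle I_q(\star)\rangle_M\to\frac14-\frac{\beta}{8(1-\beta^2)}>\frac16.\tag{14}$$
*This holds whenever $M\sqrt{f/N}\to\infty$, including $M=\infty$. The largest score of any other page tends to zero.*

*(b) For almost every $\alpha$ the following holds. If $0<c\le1$ and a one-way host has $\Delta+z\le N^{1-c}$, then every farm with $f\le\frac12\ln\ln N$ has total quantum score at most $N^{-c+o(1)}$, uniformly in time.*

*(c) If $\alpha<1/2$, every farm with $f=o(N)$ on a one-way host has total quantum score $o(1)$, uniformly in time.*

*(d) On any host, a farm has total quantum score at most $(4m+2)^2f/N$ at time $m$.*

At $\alpha=0.85$, the limit (14) is about $23\%$. By (1), the same page has classical score $O(\log\log N/N)$.

**Theorem 4.** *Let $\alpha\in(2/3,1)$ be rational, for example $0.85$. For each of the following properties there is a sequence of webs, with a unique classically first page $t$, that has it.*

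*(a) $I_c(t)=\Theta(1/N)$ and $\langle I_q(t)\rangle=\Theta(1)$.*

*(b) $I_c(t)\to\alpha^3/(2-\alpha)$ and $\sup_mI_q(t,m)=O(1/N)$.*

*(c) The page $t$ is strictly last for $\langle I_q\rangle$. The pages tied for last place classically are ranked strictly above all others by $\langle I_q\rangle$.*

Parts (a) and (b) show that both bounds in (5) are sharp up to constants. The following subsections prove the two theorems.

### A. Case Study 1: A Tuned Star

*Proof of Theorem 3(a).* Let the host have $n$ pages. Since $\tau<1$, we may set
$$K=\lceil\log_2\log_2n\rceil+1,\qquad d=\Big\lceil\frac{2K}{1-\tau^2}\Big\rceil,\qquad f=d+1.$$
This fixes $N=n+f$. It also fixes $D_W$ and $\lambda_W$, whatever links the farm has.

We approximate $y=d\lambda_W^2/\alpha^2=(\tau^2+o(1))d$ by a sum of unit fractions $1/d_j$. Begin with $\lfloor y\rfloor$ terms equal to $1$. While the remainder $x$ exceeds $n^{-2/3}$, subtract $1/\lceil1/x\rceil$.

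The new remainder is below $x^2/(1+x)$, so after $s$ such steps it is below $2^{-2^{s-1}}$. At most $K$ steps are therefore needed, and every $d_j$ is at most $\lceil n^{2/3}\rceil$. For large $n$, the number of terms is at most $y+K\le d$.

The farm has a centre $\star$ and one spoke for each term. Each spoke is mutually linked with $\star$. Add arbitrary links into the host until $\star$ has out-degree $d$ and spoke $j$ has out-degree $d_j$. Give each unused farm page a single link into the host.

The nonzero eigenvalues of $\alpha R$ are
$$\pm\alpha\Big(\frac1d\sum_j\frac1{d_j}\Big)^{1/2}=\pm\lambda_W+O(n^{-2/3}).$$
The top eigenvector has squared entry $1/2$ at $\star$, and squared entry $d_j^{-1}/(2\sum_ld_l^{-1})$ at spoke $j$.

On a mutual link, the entry of $D_F-\alpha R$ lies between $0$ and
$$\frac{\beta(d+d_j)}{2N\sqrt{dd_j}}=O(N^{-2/3}).$$
Its other entries equal $\beta/N$. Hence the eigenvalues of $D_F$ and the vector $g$ are within $O(fN^{-2/3})$ of those just computed. In particular, $\delta=o(N^{-1/2})$. There are $\Theta(d)$ spokes of out-degree one, so $\|g\|_1^2=\Theta(f)$. Lemma 2 applies with $\sigma\to1/2$.

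These spokes carry weight $1/2-o(1)$ in $g^2$ and link only to $\star$. Thus $(Gg^2)_\star\to\alpha/2$, and
$$\sigma L_\beta(g^2)_\star\to\frac{1-2\beta^2+\alpha}{8(1-\beta^2)},$$
which equals the limit in (14).

For $i\ne\star$, both $g_i^2$ and $(Gg^2)_i$ are $o(1)$. Indeed, $\star$ divides its weight among $d\to\infty$ links, and the other farm pages that link to $i$ have total weight $o(1)$. Since also $\max_iJ_i^0\to0$, Eq. (12) completes the proof. ∎

This example also limits the stability observed in Refs. [5,7]. Take a host with $\Delta+z=O(1)$, keep the web fixed, and raise $\alpha$ by $N^{-1/2}\ln N$. Then $\gamma=\Theta(N^{-1/2}\ln N)$ and $\varepsilon=O(\sqrt{f/N})$. By Theorem 2, this vanishing change of damping lowers the score of $\star$ from more than $1/6$ to $o(1)$.

*Proof of Theorem 4(a).* Write $\tau=p/q$, with $p$ a large fixed integer and the fraction not necessarily reduced. Take a directed cycle as the host. Attach a star whose centre $t$ has out-degree $q^2$ and which has $p^2$ spokes of out-degree one.

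As above, $\lambda_F=\beta+O(1/N)$. By (8), $\lambda_W=\beta+O(N^{-1/2})$. Lemma 2 applies with $\sigma$ bounded away from zero, so $\langle I_q(t)\rangle=\Theta(1)$.

Put $X=NI_c$. A spoke $s$ satisfies $X_s=\beta+\alpha X_t/q^2$, and $X_t=\beta+\alpha p^2X_s$. Therefore
$$X_t=\frac{\beta(1+\alpha p^2)}{1-\beta^2}.$$
On the cycle, $\max X\le\beta+\alpha\max X+X_t/q^2$. Thus all entries except $X_t$ are bounded independently of $p$ and $N$. For large fixed $p$, the page $t$ is the unique classical leader. ∎

### B. The Farm Cannot Be Smaller or Faster

*Proof of Theorem 3(b,c).* Attaching a farm increases each of $\Delta$, $z$ and $\ell$ by at most $f$. Also $\sum_{i\in F}w_i\le2f$. By (10), it suffices to bound $\gamma$ from below.

If $\alpha<1/2$, then $\|R\|\le1$ gives $\gamma\ge1-2\alpha$. This proves (c).

For (b), define a *pattern* of size $k$ to be a symmetric $0/1$ matrix $\mathcal A$ of order $k$, together with positive integers $d_1,\dots,d_k$. Its eigenvalues are those of the matrix $\mathcal A_{ij}/\sqrt{d_id_j}$. Its weight is
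$$\omega=2^{-2k^2}(d_1\cdots d_k)^{-2}.$$
The sum of $k\omega$ over all patterns is at most $\sum_kk\,2^{-k^2}(\pi^2/6)^k<\infty$. So the set of numbers within $\xi\omega$ of an eigenvalue of some pattern has measure $O(\xi)$. For almost every $\alpha$, there is therefore $0<\xi\le\min(1,\tau)$ such that $\tau$ is at distance at least $\xi\omega$ from the eigenvalues of every pattern. Fix such an $\alpha$.

Order the $\ell\le f$ pages on mutual links so that $d_1\le\dots\le d_\ell$. Let $\omega_k$ be the weight of the pattern formed by the first $k$ of them, with $\omega_0=1$. Setting the remaining rows and columns of $R$ to zero changes it by at most $\ell/\sqrt{d_{k+1}}$ in norm.

Take the first $k$ for which either $k=\ell$ or $\ell/\sqrt{d_{k+1}}\le\xi\omega_k/2$. Weyl's inequality gives
$$\gamma\ge\alpha\xi\omega_k/2.$$
For $j<k$ we have $d_{j+1}<4\ell^2/(\xi\omega_j)^2$, and hence
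$$\ln(1/\omega_{j+1})\le5\ln(1/\omega_j)+O(\ell).$$
It follows that $\ln(1/\omega_k)=O(6^\ell)$. Since $\ell\le\frac12\ln\ln N$, this is $O((\ln N)^{0.9})$. Thus $\gamma\ge N^{-o(1)}$, while $\varepsilon^2\le N^{-c+o(1)}$. Equation (10) proves (b). ∎

The words "almost every" cannot be dropped. At $\alpha=0.85$ we have $\tau=3/17$. Four pages that link to one another and to $14$ host pages each have $\lambda_F=\beta+4\beta/N$. By Lemma 2, they capture a constant share on every one-way host with $\Delta+z=O(1)$.

*Proof of Theorem 3(d).* Let $P$ project onto the states $|j,k\rangle$ with $j\in F$ or $k\in F$. It commutes with $S$. For $j\in F$ we have $P\psi_j=\psi_j$, and for $j\notin F$ we have $\|P\psi_j\|^2\le f/N$. Hence $\|PAu\|\le\sqrt{2f/N}$.

The reflection $2AA^\dagger-1$ is block diagonal in the first register, so
$$\|P(2AA^\dagger-1)(1-P)\|\le2\sqrt{f/N}.$$
Each application of $U$ thus adds at most $2\sqrt{f/N}$ to the norm of the projected state. After $2m$ applications this norm is at most $(4m+2)\sqrt{f/N}$. Finally, $\sum_{i\in F}Q_i\le P$. ∎

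### C. Case Study 2: A Shielded Sink

*Proof of Theorem 4(b).* Fix a large integer $K$. Take $K$ groups of $n$ leaves, where $n\to\infty$. Each leaf of group $j$ links only to a hub $h_j$, which links only to a page $s_j$. The page $s_j$ links to itself and to $t$. The page $t$ links only to itself.

Solving the classical equations in this order gives $\beta/N$ at each leaf, and
$$I_c(h_j)\to\frac{\alpha\beta}K,\qquad I_c(s_j)\to\frac{2\alpha^2\beta}{K(2-\alpha)},\qquad I_c(t)\to\frac{\alpha^3}{2-\alpha}.$$
So $t$ is first when $K$ is large.

Let $Z=\{s_1,\dots,s_K,t\}$, with coordinate projector $P_Z$. The block of $D$ on $Z$ is $\operatorname{diag}(\alpha/2,\dots,\alpha/2,\alpha)+O(N^{-1/2})$. By (8), the complementary block has norm at most $\beta+2/\sqrt K$. Since $\alpha>2/3$, this is below $\alpha/2$ for large $K$.

The off-diagonal block has $K$ entries of size $O(N^{-1/2})$, and its other entries equal $\beta/N$. Its norm is therefore $O(N^{-1/2})$. It follows that $\|D\|\le\alpha+o(1)$. By Davis–Kahan, $D$ also has a spectral projector $P$ with $\|P-P_Z\|=O(N^{-1/2})$.

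Because $\|D\|$ is bounded away from $1$, all the operators $T_j(D)$ and $\mathcal U_j(D)$ are bounded by a single constant. They commute with $P$, and $\|Pu\|=O(N^{-1/2})$. The vectors in (3) thus satisfy, uniformly in $m$,
$$\|P_Za\|+\|P_Zb\|=O(N^{-1/2}),\qquad\|b\|=O(1).$$
Every link into $t$ starts in $Z$. Hence
$$I_q(t,m)\le a_t^2+\|P_Zb\|^2+\frac\beta N\|b\|^2=O(1/N).\qquad∎$$

### D. Case Study 3: Exchanging First and Last

*Proof of Theorem 4(c).* Write $\tau=p/q$, fix a large integer $K$, and let $k\to\infty$.

The farm has $f=pk+1$ pages. Each links to all the others and to $(q-p)k$ host pages, so it has out-degree $d=qk$.

The host has $n=f(q-p)k+1$ pages, labelled modulo $n$. Page $i$ links to $i+1,\dots,i+K$. We add one further link, from $\lfloor n/2\rfloor$ to $t=0$. The farm's links are placed so that $t$ receives none and every other host page receives exactly one. Note that $f$ and $d$ are $\Theta(\sqrt N)$.

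Let $E_W$ be the link matrix of the host, and put $w'=E_W\mathbf 1$. Then $w'_t=1+1/(K+1)$. There are $K$ pages with $w'_i=1-1/(K(K+1))$, and all others have $w'_i=1$.

*The classical ranking.* Put $X=NI_c$. Each farm page satisfies $X=\beta+\alpha\tau X$, so $X=\tau<1$.

The farm adds $O(1/k)$ to the source term $\beta$ of each host page. Since $(1-\alpha E_W)^{-1}$ is nonnegative, the host entries of $X$ are $1+O(1/k)$ times those of
$$\beta(1-\alpha E_W)^{-1}\mathbf 1=\mathbf 1+\alpha\sum_{j\ge0}\alpha^jE_W^j(w'-\mathbf 1).$$
For $j\ge1$, the entries of $E_W^j$ are at most $1/K$. Also $\|w'-\mathbf 1\|_1\le2/K$. Thus, on the host,
$$X_i=1+\alpha(w'_i-1)+O(K^{-2})+o(1).$$
For large $K$, the page $t$ is strictly first, and the farm pages are exactly those tied for last.

*The quantum ranking.* The vector $g$ is uniform on $F$, and $\lambda_F=\beta+\beta f/N$. The other eigenvalues of $D_F$ equal $-\alpha/d$. Every row sum of $D_W$ is $\beta+O(N^{-1/2})$, and hence so is $\lambda_W$. Therefore $\delta=O(N^{-1/2})$ and $\kappa=\Theta(N^{-1/4})$, and (13) holds with $\varphi\to\pi/4$.

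To compare single pages we need more precision than (12) gives. Let $h_0$ be the uniform unit vector on $W$. The plane $\mathcal V=\operatorname{span}(h_0,g)$ contains $u$. Both $Dh_0$ and $Dg$ are constant on $F$. They are also constant on $W$, apart from deviations of size $O(1/N)$ at no more than $K+2$ pages.

Consequently, the two unit eigenvectors of the compression of $D$ to $\mathcal V$ satisfy the eigenvalue equation of $D$ with error $O(1/N)$. Their eigenvalues tend to $\beta$, whereas all eigenvalues of $D$ other than $\lambda_\pm$ are at most $o(1)$. Both vectors therefore lie within $O(1/N)$ of $\operatorname{span}(v_+,v_-)$. As the two planes have the same dimension,
$$u=c_+v_++c_-v_-+O(1/N),\qquad v_\pm=\mu_\pm h_0+\nu_\pm g+O(1/N)$$
in norm. By (13), all of $c_\pm^2$, $\mu_\pm^2$ and $\nu_\pm^2$ tend to $1/2$.

By (2) and the triangle inequality, these errors change $\langle I_q(i)\rangle^{1/2}$, $|v_\pm(i)|$ and $(Gv_\pm^2)_i^{1/2}$ by $O(1/N)$. This is negligible on the scale $N^{-1/2}$. Equation (7) now gives, uniformly on the host,
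$$N\langle I_q(i)\rangle=\frac N2L_\beta(h_0^2+g^2)_i+o(1).$$
Since $\alpha N/(fd)\to\alpha-\beta$, this becomes
$$N\langle I_q(i)\rangle=\frac12+\frac{\alpha(w'_i-1)+\beta+(\alpha-\beta)\mathbf 1_{i\ne t}}{4(1-\beta^2)}+o(1).$$
If $\alpha/K<\alpha-\beta$, the page $t$ lies strictly below every other host page.

For a farm page, (7) and $\Phi_\lambda(v)\ge v^2/2$ give a score of at least $(1-o(1))/(4f)$. This is of order $N^{-1/2}$, and so exceeds every host score. ∎

## VI. Conclusions

We have proved the following about the quantum PageRank of Ref. [1].

For arbitrary webs:

i/ Each time step can be computed at a cost linear in the number of pages and links.

ii/ The ratio of averaged quantum score to classical score lies between $\beta/(2N)$ and $N/\beta$. At the standard damping, the classically first page can attain either extreme up to a constant factor.

iii/ Weak hierarchy preservation fails, to the point that the first and last places can be exchanged.

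For large webs with $\Delta+z+\ell=o(N)$:

i/ Away from resonance, the averaged quantum PageRank is asymptotically one classical power step with damping $1/(2(2-\alpha))$.

ii/ For $\alpha>1/2$, a farm of $O(\log\log N)$ pages can take first place on any one-way host. The threshold $1/2$ and the time scale $\sqrt{N/f}$ are sharp. For almost every $\alpha$, the size is also sharp on hosts with $\Delta+z\le N^{1-c}$.

The large-network law does not cover webs in which a fixed fraction of the pages are dangling or mutually linked, as happens in real crawls. Theorem 1 still applies to them, but the initial state can then spread over many eigenvalues of $D$, and we do not know the limiting law. It also remains open whether the phase-rotated algorithms of Ref. [7] can be tuned to resist resonant farms.

## References

[1] G. D. Paparo and M. A. Martin-Delgado, *Google in a quantum network*, Sci. Rep. **2**, 444 (2012); arXiv:1112.2079.

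[2] M. Szegedy, *Quantum speed-up of Markov chain based algorithms*, Proc. 45th FOCS, 32 (2004).

[3] S. Brin and L. Page, *The anatomy of a large-scale hypertextual Web search engine*, Comput. Netw. ISDN Syst. **30**, 107 (1998).

[4] Z. Gyöngyi and H. Garcia-Molina, *Link spam alliances*, Proc. 31st VLDB (2005).

[5] G. D. Paparo, M. Müller, F. Comellas and M. A. Martin-Delgado, *Quantum Google in a complex network*, arXiv:1303.3891.

[6] T. Loke, J. W. Tang, J. Rodriguez, M. Small and J. B. Wang, *Comparing classical and quantum PageRanks*, arXiv:1511.04823.

[7] S. A. Ortega and M. A. Martin-Delgado, *Generalized quantum PageRank algorithm with arbitrary phase rotations*, arXiv:2209.13451.

[8] R. Balu, C. Liu and S. E. Venegas-Andraca, *Probability distributions for Markov chains based quantum walks*, arXiv:1703.04131.

[9] J. Sorci, *Average mixing in quantum walks of reversible Markov chains*, arXiv:2211.02037.

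[10] H. Honda, *Sensitivity of quantum PageRank*, arXiv:1907.01641.

[11] A. M. Childs, R. Kothari and R. D. Somma, *Quantum algorithm for systems of linear equations with exponentially improved dependence on precision*, SIAM J. Comput. **46**, 1920 (2017).

[12] E. Farhi and S. Gutmann, *Analog analogue of a digital quantum computation*, Phys. Rev. A **57**, 2403 (1998).

[13] A. M. Childs and J. Goldstone, *Spatial search by quantum walk*, Phys. Rev. A **70**, 022314 (2004).

[14] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, *Strengths and weaknesses of quantum computing*, SIAM J. Comput. **26**, 1510 (1997).

[15] H. Chen, L. Jiang and Y. Wu, *Representations of rational numbers and Minkowski dimension*, arXiv:2510.17112.

[16] S. Fortunato and A. Flammini, *Random walks on directed networks: the case of PageRank*, arXiv:physics/0604203.

[17] M. Faccin, T. Johnson, J. Biamonte, S. Kais and P. Migdał, *Degree distribution in quantum walks on complex networks*, Phys. Rev. X **3**, 041007 (2013).

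[18] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chaps. III and VII.

[19] S. A. Ortega and D. K. Park, *Efficient simulation of Szegedy quantum walk formulations and algorithms*, arXiv:2606.14226.
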